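\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\inte}{\operatorname{int}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title[Limit sets of free Anosov groups]{Flags in special position with the limit set of a free Anosov group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every real simple Lie group of rank at least two
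contains a Zariski dense free Anosov subgroup $\Gamma$ such that the
flags which are not in general position with the limit set of
$\Gamma$ fill a set with non-empty interior. This answers a question
of S.~Dey and S.~Hurtado. The examples are stable under deformation.
For split groups they have two generators, and their limit sets can
have Hausdorff dimension arbitrarily close to $1$, which is optimal.

As an application of the construction, we find thin subgroups of
$\SL(d,\Z)$, $d\geq 4$, with the same property.
\end{abstract}

\maketitle

\section{Introduction}

Few general methods are available for producing discrete subgroups of
infinite covolume in Lie groups of higher rank. The most flexible one
starts from a known subgroup and adjoins a high power of a loxodromic
element. It goes back to the ping-pong argument of Tits and to the
Schottky groups of Y.~Benoist \cite{Ben}, and it has taken the form of
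combination theorems for Anosov subgroups in \cite{DKL} and
\cite{DK}. The method requires the fixed flags of the new element to
be in general position with the whole limit set of the old subgroup.
In the present paper we show that a generic choice of the new element
need not meet this requirement, even when the old subgroup is free.

We first fix the terminology. {\it Throughout the paper $G$ is a
connected real simple Lie group with finite center and of real rank
at least $2$.} Let $P$ be a minimal parabolic subgroup of $G$. The
points of $\FF=G/P$ are called {\it flags}. Two flags are {\it in
general position} if they form a pair in the open $G$-orbit on
$\FF\times\FF$. For $\Lambda\subset\FF$ we put
$$
\EE(\Lambda)=\{f\in\FF:\ f \text{ is not in general position with
some } x\in\Lambda\}.
$$
So $\EE(\Lambda)$ is a union of proper Schubert varieties, one for
each point of $\Lambda$. Let $\Pi$ be the set of simple restricted
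roots and $\mu$ the Cartan projection. A representation $\rho$ of a
finitely generated group $\Gamma$ in $G$ is {\it Anosov} if there are
$c,C>0$ such that
$$
\beta(\mu(\rho(\gamma)))\geq c|\gamma|-C \quad\text{for all }
\beta\in\Pi \text{ and } \gamma\in\Gamma,
$$
where $|\gamma|$ is the word length. A subgroup is Anosov if its
inclusion is. (These are the Borel Anosov representations of
\cite{Lab} and \cite{GW}; see \cite{KLP} and \cite{BPS} for the
equivalence of the definitions.) The {\it limit set} $\Lambda_\rho$,
or $\Lambda_\Gamma$ for a subgroup, is the closure of the set of
attracting fixed flags of the elements of infinite order. An Anosov
representation of the free group $F_k$ is faithful, and for $k\geq 2$
its limit set is a Cantor set.

In their work on discrete groups with full limit set, Dey and Hurtado
asked the following \cite[\S1.2]{DH}.

\medskip

\textbf{Question.} Is there a free Anosov subgroup $\Gamma$ of a
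simple real Lie group of rank at least two such that
$\EE(\Lambda_\Gamma)$ has non-empty interior?

\medskip

In rank one $\EE(\Lambda)=\Lambda$, and the answer is negative. If
$\Gamma$ is not free then $\EE(\Lambda_\Gamma)$ can be large for
topological reasons. For instance, the limit curves of the surface
groups of T.~Barbot \cite{Bar} in $\SL(3,\R)$ meet every projective
line, so that $\EE(\Lambda_\Gamma)=\FF$. No such argument applies to a
Cantor set. Dey and Hurtado proved that $\EE(\Lambda)$ has measure
zero if the Hausdorff dimension $\dim_H\Lambda$ is less than $1$
\cite[\S2.2]{DH}, and their inductive construction is arranged so as
to stay below this bound. It is known from the work of J.~Li, W.~Pan
and D.~Xu \cite{LPX} that Anosov limit sets near those of Barbot can
have dimension larger than $1$, but a dimension estimate does not
provide interior points.

We show that the answer is positive for every $G$. Fix a simple root
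$\alpha$ which is not orthogonal to the highest root, and let $m$ be
its multiplicity. Thus $m=1$ if $G$ is split and $m=2$ if $G$ is
complex.

\begin{thm}\label{thm1}
Let $k\geq m+1$, and let $\Omega$ be a non-empty compact set of flags,
all in general position with one and the same flag. Then there is a
non-empty open set $\UU\subset\Hom(F_k,G)$ such that every
$\rho\in\UU$ is Anosov and $\Omega$ lies in the interior of
$\EE(\Lambda_\rho)\setminus\Lambda_\rho$.
\end{thm}

\begin{cor}\label{cor1}
Let $\nu$ be a smooth probability measure on $\FF$ and let
$0<\varepsilon<1$. Then $G$ contains a Zariski dense Anosov subgroup
$\Gamma$, free of rank $m+1$, such that the interior of
$\EE(\Lambda_\Gamma)$ has $\nu$-measure larger than $1-\varepsilon$.
\end{cor}

For these groups the ping-pong method fails on an open set of
choices, however high a power is taken.

\begin{cor}\label{cor2}
Let $\rho\in\UU$ and $\Omega$ be as in Theorem \ref{thm1}, and let
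$g\in G$ be a loxodromic element whose attracting flag belongs to
$\Omega$. Then no Anosov subgroup of $G$ contains both a non-trivial
power of $g$ and a finite index subgroup of $\rho(F_k)$.
\end{cor}

The limit set does not have to be large for this to happen.

\begin{thm}\label{thm2}
For every $\varepsilon>0$ the group $G$ contains a Zariski dense
Anosov subgroup $\Gamma$, free of rank $2^m$, such that
$\EE(\Lambda_\Gamma)$ has non-empty interior and
$\dim_H\Lambda_\Gamma<m+\varepsilon$.
\end{thm}

In particular, for split groups the bound $1$ in the criterion of Dey
and Hurtado cannot be raised. More generally:

\begin{cor}\label{cor3}
Suppose that the restricted root system of $G$ is reduced and that all
roots have multiplicity $m$ (for example, $G$ is split or complex).
Then $m$ is the infimum of $\dim_H\Lambda_\Gamma$ over the free Anosov
subgroups $\Gamma$ of $G$ for which $\EE(\Lambda_\Gamma)$ has
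non-empty interior.
\end{cor}

The question arose in connection with thin subgroups of arithmetic
groups. Our construction can be carried out with integer matrices.

\begin{thm}\label{thm3}
For every $d\geq 4$ the group $\SL(d,\Z)$ contains a free subgroup
$\Gamma$ which is Anosov and Zariski dense in $\SL(d,\R)$, and for
which $\EE(\Lambda_\Gamma)$ has non-empty interior.
\end{thm}

The paper is organized as follows. In \S2 we recall the properties of
Anosov representations that we need, together with Kostant's cascade
of orthogonal roots. In \S3 we use the cascade to construct Anosov
representations of $F_k$ for which the root $\alpha$ grows, along
positive words, at a prescribed and arbitrarily slow rate. The
generators are very close to each other in all directions, and it is
the commuting copies of $\SL(2,\R)$ which keep the group discrete. For
$\SL(3,\R)$ these are representations of Barbot's type. In \S4 we
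perturb the generators in the root space of $\alpha$. Near a saddle
point they then act on this root space as slowly expanding affine maps
with overlapping branches, and an open set of flags is trapped there.
This is the mechanism of the {\it blenders} of C.~Bonatti and
L.~J.~D\'\i az \cite{BD}. A trapped flag cannot be in general position
with the limit set, and in \S5 we deduce Theorems \ref{thm1} and
\ref{thm2} and their corollaries. Theorem \ref{thm3} is proved in \S6.
In \S7 we indicate what remains open.

\section{Preliminaries}

\subsection{Notation}
The center of $G$ acts trivially on $\FF$, so we may and do assume
that $G$ is linear. Let $\fg$ be its Lie algebra, $K$ a maximal compact
subgroup, $\fa$ a Cartan subspace, $\Sigma\supset\Sigma^+\supset\Pi$
the sets of restricted, positive and simple roots, and $\fg_\beta$ the
root spaces. We give $\fa$ the norm $\|X\|=\max_{\beta\in\Pi}|\beta(X)|$.
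Let $N$ and $N^-$ be the unipotent subgroups corresponding to
$\Sigma^+$ and $-\Sigma^+$. We take $P\supset N$ and put $o=eP\in\FF$.

We write $s_\beta$ for the reflection in a root $\beta$ and $w_0$ for
the longest element of the Weyl group. The same letters denote
representatives in $K$. The involution $\iota=-w_0$ of $\fa$ permutes
the simple roots. The flags in general position with $w_0o$ form the
open dense set $N^-o$.

For $g\in G$ we choose a Cartan decomposition $g=g'\exp(\mu(g))g''$
with $g',g''\in K$. The Iwasawa cocycle $\sigma:G\times\FF\to\fa$ is
defined by $gu\in K\exp(\sigma(g,uo))N$ for $u\in K$. It is
continuous, vanishes on $K\times\FF$, and satisfies
$\sigma(gh,f)=\sigma(g,hf)+\sigma(h,f)$.

The generators of $F_k$ are denoted by $a_1,\dots,a_k$. For
$\gamma\in F_k$ we denote by $s(\gamma)$ the number of {\it sign
changes} in its reduced word, that is, the number of pairs of adjacent
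letters with opposite exponents. Finally,
$$
U^+(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
U^-(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}.
$$

\subsection{Anosov representations}
We use the following known results. For (a) and (b) see \cite{GW},
\cite{GGKW} and \cite{KLP}. Part (c) is due to Dey, Kim and Oh
\cite{DKO} (see also \cite[\S2.3]{DH}).

\begin{thm}\label{known}
Let $\rho:\Gamma\to G$ be Anosov. Then $\Gamma$ is word hyperbolic and
the following assertions hold.
\begin{enumerate}
\item[(a)] There is a continuous equivariant map
$\xi_\rho:\partial\Gamma\to\FF$ with image $\Lambda_\rho$ which sends
distinct points to flags in general position. If
$\gamma_n\to x\in\partial\Gamma$ then $\rho(\gamma_n)'o\to\xi_\rho(x)$.
\item[(b)] The Anosov representations form an open subset of
$\Hom(\Gamma,G)$, and $\xi_\rho$ depends continuously on $\rho$ in the
uniform topology.
\item[(c)] If $\sum_\gamma e^{-\tau\beta(\mu(\rho(\gamma)))}<\infty$
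for all $\beta\in\Pi$, then $\dim_H\Lambda_\rho\leq\tau$.
\end{enumerate}
\end{thm}

The next two statements are standard consequences of this theorem. We
include the short proofs.

\begin{lem}\label{attract}
Let $\rho:F_k\to G$ be Anosov. Suppose that $\gamma_n\to x$ and
$\gamma_n^{-1}\to y$, where $x,y\in\partial F_k$, and that the flags
$f_n$ converge to a flag in general position with $\xi_\rho(y)$. Then
$\rho(\gamma_n)f_n\to\xi_\rho(x)$, and the sequence
$\sigma(\rho(\gamma_n),f_n)-\mu(\rho(\gamma_n))$ is bounded.

In particular, if $f\notin\EE(\Lambda_\rho)$ and the $\gamma_n$ are
pairwise distinct, then all limit points of the sequence
$\rho(\gamma_n)f$ belong to $\Lambda_\rho$.
\end{lem}

{\bf Proof.} Write $\rho(\gamma_n)=g_n'b_ng_n''$ with
$b_n=\exp\mu(\rho(\gamma_n))$. Theorem \ref{known}(a), applied to
$\gamma_n^{-1}$, gives $(g_n'')^{-1}w_0o\to\xi_\rho(y)$. Hence for
large $n$ we have $g_n''f_n=v_no$ with $v_n$ bounded in $N^-$. Since
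$b_nv_nb_n^{-1}\to e$, we get
$\rho(\gamma_n)f_n=g_n'(b_nv_nb_n^{-1})o\to\xi_\rho(x)$. Moreover,
$$
\sigma(\rho(\gamma_n),f_n)=\sigma(b_n,v_no)
=\log b_n+\sigma(b_nv_nb_n^{-1},o)-\sigma(v_n,o).
$$
The last assertion follows by passing to subsequences. \qed

\begin{prop}\label{cont}
Let $\rho_0:F_k\to G$ be Anosov and let $\varepsilon>0$. For every
$\rho$ in a neighborhood of $\rho_0$ there is a constant $C_\rho$ such
that
$$
\|\mu(\rho(\gamma))-\mu(\rho_0(\gamma))\|\leq\varepsilon|\gamma|+C_\rho
\quad\text{for all }\gamma\in F_k.
$$
\end{prop}

{\bf Proof.} Let $\gamma=l_1\cdots l_n$ be a reduced word, and let
$x\in\partial F_k$ begin with a letter other than $l_n^{-1}$. If
$\rho$ is Anosov then, by Lemma \ref{attract} and compactness,
$\sigma(\rho(\gamma),\xi_\rho(x))-\mu(\rho(\gamma))$ is bounded
independently of such pairs $(\gamma,x)$. On the other hand,
$$
\sigma(\rho(\gamma),\xi_\rho(x))=\sum_{i=1}^n
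\sigma\big(\rho(l_i),\xi_\rho(l_{i+1}\cdots l_nx)\big).
$$
By Theorem \ref{known}(b), if $\rho$ is close enough to $\rho_0$ then
every summand is within $\varepsilon$ of its value for $\rho_0$. \qed

\subsection{The cascade of orthogonal roots}
The roots $\beta$ with $2\beta\notin\Sigma$ form a reduced irreducible
root system. Let $\beta_1$ be its highest root. Take next the highest
roots of the irreducible components of the subsystem orthogonal to
$\beta_1$, and continue in the same way. We obtain positive roots
$\beta_1,\dots,\beta_\ell$. By \cite{Kos} they are pairwise orthogonal,
$\beta_i\pm\beta_j\notin\Sigma$ for $i\neq j$, and
\begin{equation}\label{w0}
w_0=s_{\beta_1}\cdots s_{\beta_\ell}.
\end{equation}
(If $\Sigma$ is of type $BC_\ell$, these are the roots
$2\varepsilon_1,\dots,2\varepsilon_\ell$.)

Let $h_i\in\fa$ be the coroot of $\beta_i$. Choose homomorphisms
$\varphi_i:\SL(2,\R)\to G$ such that
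$\varphi_i(\diag(e^t,e^{-t}))=\exp(th_i)$,
$\varphi_i(U^\pm(\R))\subset\exp\fg_{\pm\beta_i}$ and
$\varphi_i(\SO(2))\subset K$. Their images commute with each other. We
denote by $H$ the product of the images, and we put $f_0=s_\alpha o$.

\begin{lem}\label{roots}
The following assertions hold.
\begin{enumerate}
\item[(a)] $2\alpha\notin\Sigma$, and no $\beta_i$ is proportional to
$\alpha$.
\item[(b)] For every $i$, the image under $\varphi_i$ of the upper
triangular group fixes both $o$ and $f_0$.
\item[(c)] The orbits $Ho$ and $Hf_0$ are compact and disjoint.
\end{enumerate}
\end{lem}

{\bf Proof.} (a) In type $BC_\ell$, $\ell\geq2$, the only simple root
whose double is a root is $\varepsilon_\ell$, and it is orthogonal to
$\beta_1=2\varepsilon_1$. So $2\alpha\notin\Sigma$. The root $\beta_1$
involves all simple roots, and there are at least two of them. The
other $\beta_i$ are orthogonal to $\beta_1$, whereas $\alpha$ is not.

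(b) By (a), $s_\alpha\Sigma^+=(\Sigma^+\setminus\{\alpha\})\cup\{-\alpha\}$,
and this set contains every $\beta_i$.

(c) Compactness follows from (b). By the Bruhat decomposition of
$\SL(2,\R)$, every point of $Ho$ lies in a cell $Nwo$, where $w$ is a
product of some of the commuting reflections $s_{\beta_i}$. By (a),
such a product is never equal to $s_\alpha$. Hence $f_0\notin Ho$. \qed

\section{Anosov representations with a slow root}

From now on $k\geq2$ is fixed. We begin with a computation in
$\SL(2,\R)$.

\begin{lem}\label{sl2}
Let $x$ and $y\geq2$ be real numbers such that $\eta=e^{y-x}$ satisfies
$(k+1)\eta\leq1/2$. Let $A:F_k\to\SL(2,\R)$ be given by
$$
A(a_j)=U^-(c_j)\diag(e^x,e^{-x})U^+(b_j),
$$
where $|b_j-j\eta|\leq\eta/10$ and $|c_j-j\eta|\leq\eta/10$. Then the
following assertions hold.
\begin{enumerate}
\item[(a)] There is a constant $C$, depending only on $k$, such that
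for every $\gamma$ with $|\gamma|=n$ and $s(\gamma)=s$
$$
\big|\log\|A(\gamma)\|-(n-s)x-sy\big|\leq C(s+n\eta^2+1).
$$
\item[(b)] The line $\R(1,1)$ is not a limit of the major axes of the
ellipses $A(\gamma)S^1$ as $|\gamma|\to\infty$.
\end{enumerate}
\end{lem}

{\bf Proof.} We use the sup norm $|\cdot|$ on $\R^2$. Let
$J(v_1,v_2)=(v_2,-v_1)$. For $1\leq j\leq k$ consider the cones
\begin{align*}
C_j&=\{v:\ |v_2-j\eta v_1|\leq\eta|v_1|/4\},\\
C_{-j}=JC_j&=\{v:\ |v_1+j\eta v_2|\leq\eta|v_2|/4\}.
\end{align*}
We have $|v|=|v_1|$ on $C_j$ and $|v|=|v_2|$ on $C_{-j}$, and no cone
contains $(1,1)$. The vector $w=A(a_j)v$ is given by
$$
w_1=e^x(v_1+b_jv_2),\qquad w_2=c_jw_1+e^{-x}v_2.
$$
Since $e^{-2x}=\eta^2e^{-2y}\leq\eta^2/20$, it belongs to $C_j$ as soon
as $|v_1+b_jv_2|\geq\eta|v_2|/2$. This happens in the following two
cases.

If $|v_2|\leq|v_1|$, then $|b_jv_2|\leq|v_1|/2$, so that $|w|/|v|$ lies
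between $e^x/2$ and $2e^x$. If moreover $v\in C_i$ with $i>0$, then
$|w|/|v|=e^x(1+O(\eta^2))$, where the constant depends only on $k$.

If $v\in C_{-i}$ with $i>0$ and $i\neq j$, then $v_1+b_jv_2$ differs
from $(j-i)\eta v_2$ by at most $\eta|v_2|/2$. Hence $|w|/|v|$ lies
between $e^y/2$ and $ke^y$.

We have $A(a_j)^{-1}=J\,{}^t\!A(a_j)J^{-1}$, and the transpose
${}^t\!A(a_j)$ has the same form as $A(a_j)$. So the same statements
hold for $A(a_j)^{-1}$ with the two coordinates, and the cones $C_i$
and $C_{-i}$, interchanged.

Now apply the letters of $\gamma$ one after the other to the two
vectors $(1,0)$ and $(1,1)$ if the rightmost letter is positive, and to
their images under $J$ if it is negative. After each letter
$a_j^{\pm1}$ both vectors lie in $C_{\pm j}$. The first letter
multiplies their norms by $e^{x+O(1)}$. Each subsequent letter
multiplies them by $e^{y+O(1)}$ if it makes a sign change, and by
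$e^{x+O(\eta^2)}$ otherwise. The two vectors form a basis, so the
larger of the two final norms is comparable with $\|A(\gamma)\|$. This
proves (a).

Every factor above exceeds $2$, so $\|A(\gamma)\|\to\infty$. Hence the
angle between the major axis of $A(\gamma)S^1$ and the longer of the
two final vectors tends to $0$. That vector lies in one of the cones,
which proves (b). \qed

\medskip

Fix $\delta>0$. Let $R\geq4$ and $0<\eta\leq1/(2k+2)$. By {\it
$(R,\eta)$-data} we mean vectors $X,Y\in\fa$ and real numbers
$b_{ij},c_{ij}$, where $1\leq i\leq\ell$ and $1\leq j\leq k$, with the
following properties:
\begin{enumerate}
\item[(i)] $\alpha(X)=\delta$, and $\beta(X)\geq\delta$ for all
$\beta\in\Pi$;
\item[(ii)] $\iota Y=Y$, and $\beta(Y)\geq R$ for all $\beta\in\Pi$;
\item[(iii)] with $x_i=\beta_i(X)/2$ and $y_i=\beta_i(Y)/2$, the
numbers $\eta_i=e^{y_i-x_i}$ are at most $\eta$;
\item[(iv)] $|b_{ij}-j\eta_i|\leq\eta_i/10$ and
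$|c_{ij}-j\eta_i|\leq\eta_i/10$.
\end{enumerate}
Such data always exist. Indeed, let $\beta(Y)=R$ for all $\beta\in\Pi$,
and let $\alpha(X)=\delta$ and $\beta(X)=T$ for the other simple roots.
By Lemma \ref{roots}(a) we have $\beta_i(X)\geq T$ for all $i$, so
(iii) holds if $T$ is large.

Given $(R,\eta)$-data, we put
$$
u_j^+=\prod_i\varphi_i(U^+(b_{ij})),\qquad
u_j^-=\prod_i\varphi_i(U^-(c_{ij})),
$$
and we define $\rho_0:F_k\to G$ by
$$
\rho_0(a_j)=u_j^-\exp(X)\,u_j^+ .
$$

\begin{prop}\label{slow}
There is a constant $C_0$, depending only on $G$ and $k$, with the
following property. If $R\geq\delta+C_0$ and $C_0\eta^2<\delta$, then:
\begin{enumerate}
\item[(a)] there is a constant $C_1$ such that for all $\beta\in\Pi$
and $\gamma\in F_k$
$$
\beta(\mu(\rho_0(\gamma)))\geq(\delta-C_0\eta^2)|\gamma|
+(R-\delta-C_0)s(\gamma)-C_1;
$$
in particular, $\rho_0$ is Anosov;
\item[(b)] $\Lambda_{\rho_0}\subset Ho$ and
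$\EE(\Lambda_{\rho_0})\neq\FF$.
\end{enumerate}
\end{prop}

{\bf Proof.} (a) Write $X=\sum_ix_ih_i+Z$. Then $\beta_i(Z)=0$ for all
$i$, so $\exp Z$ commutes with $H$. It follows from (\ref{w0}) that
$$
\sum_ix_ih_i=\frac{X+\iota X}{2},\qquad Z=\frac{X-\iota X}{2},\qquad
Y=\sum_iy_ih_i.
$$
Let $A_i$ be the representation of Lemma \ref{sl2} with parameters
$x_i,y_i,b_{ij},c_{ij}$. Let $\gamma$ have $n_+$ positive and $n_-$
negative letters, and put $n=n_++n_-$ and $s=s(\gamma)$. Then
$$
\rho_0(\gamma)=\exp((n_+-n_-)Z)\prod_i\varphi_i(A_i(\gamma)).
$$
Taking the Cartan decomposition of each $A_i(\gamma)$, we get
\begin{equation}\label{cartan}
\rho_0(\gamma)=\prod_i\varphi_i(\kappa_i)\cdot\exp\Theta\cdot
\prod_i\varphi_i(\kappa_i'),
\end{equation}
where $\kappa_i,\kappa_i'\in\SO(2)$ and
$\Theta=(n_+-n_-)Z+\sum_i\log\|A_i(\gamma)\|\,h_i$. By Lemma
\ref{sl2}(a),
$$
\Theta=\Big(n_+-\frac s2\Big)X+\Big(n_--\frac s2\Big)\iota X+sY+\Theta',
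\qquad\|\Theta'\|\leq C_0(s+n\eta^2+1).
$$
The word $\gamma$ consists of $s+1$ blocks of alternating signs, so
$n_\pm\geq s/2$. Therefore, for every $\beta\in\Pi$,
$$
\beta(\Theta)\geq\delta(n-s)+Rs-C_0(s+n\eta^2+1).
$$
The right hand side is positive for all but finitely many $\gamma$, and
then $\Theta=\mu(\rho_0(\gamma))$. This proves (a).

(b) By Lemma \ref{roots}(b), the formula
$(g_i\R e_1)_i\mapsto\prod_i\varphi_i(g_i)o$ defines an equivariant map
$\psi$ from $\mathbb{P}^1(\R)^\ell$ onto $Ho$. Two points which differ
in every coordinate are sent to flags in general position, because
$\psi(\R e_2,\dots,\R e_2)=w_0o$ by (\ref{w0}). By (\ref{cartan}) and
Theorem \ref{known}(a), every point of $\Lambda_{\rho_0}$ has the form
$\psi(L_1,\dots,L_\ell)$, where $L_i$ is a limit of major axes of the
ellipses $A_i(\gamma)S^1$. Hence $\Lambda_{\rho_0}\subset Ho$, and by
Lemma \ref{sl2}(b) the flag $\psi(\R(1,1),\dots,\R(1,1))$ does not
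belong to $\EE(\Lambda_{\rho_0})$. \qed

\section{Trapping an open set of flags}

We now assume that we are given a compact convex set
$B\subset\fg_\alpha$ with non-empty interior and vectors
$t_1,\dots,t_k\in\fg_\alpha$ such that
\begin{equation}\label{cover}
e^\delta B\subset\bigcup_{j=1}^k(t_j+\inte B).
\end{equation}
For $(R,\eta)$-data and $r>0$ we define $\rho_r:F_k\to G$ by
$$
\rho_r(a_j)=u_j^-\exp(-rt_j)\exp(X)\,u_j^+ .
$$
Clearly $\rho_r\to\rho_0$ as $r\to0$.

Let $\mathfrak u$ be the sum of the spaces $\fg_{-\beta}$ with
$\beta\in\Sigma^+\setminus\{\alpha\}$. Since $2\alpha\notin\Sigma$, the
space $\fg_\alpha$ is an abelian subalgebra which normalizes the
nilpotent subalgebra $\mathfrak u$, and
$$
(z,v)\mapsto\exp(z)\exp(v)f_0
$$
is a diffeomorphism from $\mathfrak u\times\fg_\alpha$ onto the open
set $s_\alpha N^-o$. We use it as a chart. Fix a Euclidean norm on
$\mathfrak u\oplus\fg_\alpha$ for which the root spaces are orthogonal.
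Let $\mathfrak s\subset\mathfrak u$ be the Lie algebra of
$\prod_i\varphi_i(U^-(\R))$, and let $\mathfrak q$ be its orthogonal
complement in $\mathfrak u$. Both are $\Ad(\exp\fa)$-invariant. We write
$z=p+q$ with $p\in\mathfrak s$ and $q\in\mathfrak q$, and we put
$$
V_r=\{(p,q,v):\ \|p\|\leq1,\ \|q\|\leq r,\ v\in rB\}\subset\FF.
$$
This is a compact set with non-empty interior. As $r\to0$ it shrinks to
a subset of $S=\{q=0,\ v=0\}$, and $S\subset Hf_0$.

\begin{prop}\label{trap}
There are $\eta_0,r_0>0$, depending only on $G$, $\delta$, $B$ and
$t_1,\dots,t_k$, such that for all $(R,\eta)$-data with
$\eta\leq\eta_0$ and all $0<r\leq r_0$
$$
V_r\subset\bigcup_{j=1}^k\rho_r(a_j)^{-1}(\inte V_r).
$$
\end{prop}

{\bf Proof.} By (\ref{cover}) and compactness there is $\omega>0$ with
the following property: for every $v_0\in B$ there is a $j$ such that
the closed ball of radius $\omega$ centered at $e^\delta v_0-t_j$ lies
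in $\inte B$. Below $r\leq1$, and the constants implied by $O(\cdot)$
depend only on $G$, $\delta$, $B$ and the $t_j$.

We describe the action of each factor of $\rho_r(a_j)$ in the chart.
The element $\exp X$ acts by
$$
(z,v)\mapsto(\Ad(\exp X)z,\ e^\delta v).
$$
It multiplies $\|q\|$ by at most $e^{-\delta}$, by (i), and it
multiplies $\|p\|$ by at most $\max_ie^{-2x_i}\leq\eta^2$, by (iii).
For $t\in\fg_\alpha$ the element $\exp t$ acts by
$$
(z,v)\mapsto(\Ad(\exp t)z,\ v+t).
$$

Fix a closed ball $D$ centered at the origin of the chart, large enough
to contain all the points which occur below. The elements $u_j^\pm$ are
at distance $O(\eta)$ from the identity. So for small $\eta$ they act
on $D$ by maps which are $O(\eta)$-close to the identity in the
$C^1$-topology. They map $S\cap D$ into $S$. This is clear for $u_j^-$.
For $u_j^+$ it follows from Lemma \ref{roots}(b), because
$U^+(b)U^-(c)$ is the product of $U^-(c/(1+bc))$ and an upper
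triangular matrix. Hence, by the mean value theorem, on $D$ the element
$u_j^\pm$ changes $p$ by $O(\eta)$ and changes $(q,v)$ by
$O(\eta(\|q\|+\|v\|))$.

Now let $(p,q,rv_0)\in V_r$, and choose $j$ for $v_0$ as above. After
applying $u_j^+$ and then $\exp X$ we arrive at a point $(p_1,q_1,v_1)$
with
$$
\|p_1\|=O(\eta^2),\qquad\|q_1\|\leq e^{-\delta}r+O(\eta r),\qquad
v_1=re^\delta v_0+O(\eta r).
$$
The element $\exp(-rt_j)$ subtracts $rt_j$ from $v_1$, and it changes
$z_1=p_1+q_1$ by $O(r\|z_1\|)=O(r(\eta+r))$. Finally we apply $u_j^-$.
The resulting point $(p_2,q_2,v_2)$ satisfies
\begin{gather*}
\|p_2\|=O(\eta+r),\qquad\|q_2\|\leq\big(e^{-\delta}+O(\eta+r)\big)r,\\
v_2=r\big(e^\delta v_0-t_j+O(\eta)\big).
\end{gather*}
If $\eta$ and $r$ are small enough, then $\|p_2\|<1$, $\|q_2\|<r$ and
$v_2\in r\inte B$. \qed

\section{Proofs of Theorems \ref{thm1} and \ref{thm2} and of the
corollaries}

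\subsection{Main Proposition}

\begin{prop}\label{main}
Suppose that $\delta$, $B$ and $t_1,\dots,t_k$ satisfy
\mbox{\rm(\ref{cover})}, and let $\tau>(\log k)/\delta$. Then there are
$R$ and $\eta$ with the following property. For any $(R,\eta)$-data and
every sufficiently small $r>0$, there is a neighborhood $\UU$ of
$\rho_r$ in $\Hom(F_k,G)$ such that every $\rho\in\UU$ is Anosov and
$$
V_r\subset\EE(\Lambda_\rho)\setminus\Lambda_\rho,\qquad
\EE(\Lambda_\rho)\neq\FF,\qquad\dim_H\Lambda_\rho\leq\tau.
$$
\end{prop}

{\bf Proof.} Choose $\varepsilon>0$ with
$\tau(\delta-2\varepsilon)>\log k$. Next choose
$R\geq\max\{4,\delta+C_0\}$ so large that
\begin{equation}\label{geom}
ke^{-\tau(\delta-2\varepsilon)}\big(1+e^{-\tau(R-\delta-C_0)}\big)<1.
\end{equation}
Finally choose $\eta\leq\min\{\eta_0,1/(2k+2)\}$ with
$C_0\eta^2\leq\varepsilon$, and fix $(R,\eta)$-data.

By Proposition \ref{slow} and Lemma \ref{roots}(c), the representation
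$\rho_0$ is Anosov and its limit set is disjoint from $Hf_0$. Let $W$
be a compact neighborhood of $Hf_0$ disjoint from $\Lambda_{\rho_0}$.
By Theorem \ref{known}(b) and Propositions \ref{cont} and \ref{slow},
there is an open neighborhood $\UU_0$ of $\rho_0$ such that every
$\rho\in\UU_0$ is Anosov, satisfies $\Lambda_\rho\cap W=\emptyset$ and
$\EE(\Lambda_\rho)\neq\FF$, and satisfies
\begin{equation}\label{lower}
\beta(\mu(\rho(\gamma)))\geq(\delta-2\varepsilon)|\gamma|
+(R-\delta-C_0)s(\gamma)-C_\rho'
\end{equation}
for all $\beta\in\Pi$ and $\gamma\in F_k$, with some constant
$C_\rho'$. There are at most $2\binom{n-1}{s}k^n$ reduced words of
length $n\geq 1$ with $s$ sign changes. So (\ref{geom}) and
(\ref{lower}) imply that the series in Theorem \ref{known}(c) converge,
and $\dim_H\Lambda_\rho\leq\tau$.

Let $r\leq r_0$ be so small that $\rho_r\in\UU_0$ and $V_r\subset W$.
Let $\UU$ be the set of all $\rho\in\UU_0$ such that
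$$
V_r\subset\bigcup_{j=1}^k\rho(a_j)^{-1}(\inte V_r).
$$
This set is open because $V_r$ is compact, and it contains $\rho_r$ by
Proposition \ref{trap}.

Let $\rho\in\UU$ and $f\in V_r$. Then $f\notin\Lambda_\rho$. By
induction we find indices $j_1,j_2,\dots$ such that
$$
\rho(a_{j_n}\cdots a_{j_1})f\in V_r\quad\text{for all }n.
$$
The elements $a_{j_n}\cdots a_{j_1}$ are pairwise distinct, and the
compact set $V_r$ does not meet $\Lambda_\rho$. By the last assertion
of Lemma \ref{attract}, $f\in\EE(\Lambda_\rho)$. \qed

\subsection{Proof of Theorem \ref{thm1}.}
Let $B\subset\fg_\alpha$ be an $m$-dimensional simplex with barycenter
$0$ and vertices $v_1,\dots,v_{m+1}$. Put $\lambda=m/(m+1)$. Every
point of $B$ has a barycentric coordinate which is at least
$1-\lambda$, so $B$ is covered by the sets $(1-\lambda)v_j+\lambda B$.
Choose $\delta>0$ with $e^\delta\lambda<1$. Then (\ref{cover}) holds
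with $t_j=e^\delta(1-\lambda)v_j$ for $j\leq m+1$ and $t_j=0$ for
$j>m+1$. Proposition \ref{main} provides a non-empty open set $\UU$ of
Anosov representations and a non-empty open set $V=\inte V_r$ such that
$V\subset\EE(\Lambda_\rho)\setminus\Lambda_\rho$ for all $\rho\in\UU$.

Let $x$ be a flag in general position with all points of $\Omega$.
Choose $f\in V$ in general position with $x$, and a loxodromic element
$g$ with attracting flag $f$ and repelling flag $x$. Then
$g^n\Omega\subset V$ for some $n$. It remains to conjugate the
representations in $\UU$ by $g^{-n}$. \qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}.}
The pairs which generate a Zariski dense subgroup contain a non-empty
Zariski open subset of $G\times G$ (see \cite[\S4]{BGGT}). Hence every
non-empty open subset of $\Hom(F_k,G)$, $k\geq2$, contains a
representation with Zariski dense image. The set $N^-o$ has full
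$\nu$-measure, so it contains a compact set $\Omega$ of measure larger
than $1-\varepsilon$. Now Corollary \ref{cor1} follows from Theorem
\ref{thm1}.

Suppose that $\Gamma'$ is an Anosov subgroup which contradicts
Corollary \ref{cor2}. A finite index subgroup of $\rho(F_k)$ has the
same limit set as $\rho(F_k)$. So $\Lambda_{\Gamma'}$ contains
$\Lambda_\rho$ and the attracting flag $f$ of $g$. Since
$f\notin\Lambda_\rho$, Theorem \ref{known}(a) shows that $f$ is in
general position with every point of $\Lambda_\rho$. But
$f\in\EE(\Lambda_\rho)$, a contradiction. \qed

\subsection{Proofs of Theorem \ref{thm2} and Corollary \ref{cor3}.}
Identify $\fg_\alpha$ with $\R^m$, and let $B=[-1,1]^m$ and $k=2^m$.
Given $0<\delta<\log2$, choose $\theta$ with $e^\delta-1<\theta<1$, and
let the $t_j$ be the vectors $(\pm\theta,\dots,\pm\theta)$. The sets
$t_j+\inte B$ cover $(-1-\theta,1+\theta)^m$, so (\ref{cover}) holds.
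As $\delta\to\log2$, the ratio $(\log k)/\delta$ tends to $m$. So we
can apply Proposition \ref{main} with some $\tau<m+\varepsilon$, and
choose $\rho\in\UU$ with Zariski dense image. This proves Theorem
\ref{thm2}.

Under the assumptions of Corollary \ref{cor3}, the set $\EE(\{o\})$ is
a finite union of Bruhat cells of codimension at least $m$. By
\cite[\S2.2]{DH},
$$
\dim_H\EE(\Lambda)\leq\dim_H\Lambda+\dim_H\EE(\{o\})
$$
for every compact $\Lambda\subset\FF$. Hence $\EE(\Lambda)$ has empty
interior if $\dim_H\Lambda<m$. Together with Theorem \ref{thm2} this
proves the corollary. \qed

\section{An arithmetic application}

{\it In this section we prove Theorem \ref{thm3}.} Let $G=\SL(d,\R)$
with $d\geq4$. Then $\ell=\lfloor d/2\rfloor\geq2$ and
$\beta_i=\varepsilon_i-\varepsilon_{d+1-i}$. The map $\varphi_i$ is the
standard embedding of $\SL(2,\R)$ acting on the plane
$W_i=\R e_i\oplus\R e_{d+1-i}$. We take
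$\alpha=\varepsilon_1-\varepsilon_2$, so that $\fg_\alpha$ is spanned
by the elementary matrix $E_{12}$. Condition (\ref{cover}) holds with
$$
k=2,\qquad e^\delta=\frac{25}{16},\qquad B=[-1,1]E_{12},\qquad
t_1=-t_2=\frac34E_{12}.
$$
Let $R$ and $\eta$ be given by Proposition \ref{main} for some $\tau$.

Choose an integer $L\geq e^R$ and then a large integer $M$. Put
$L_i=L^{\ell-i}$ and $M_i=5^{\ell-i}4^iM$, and let
\begin{gather*}
X=\sum_i\log(M_i^2)\,h_i,\qquad Y=\sum_i\log(L_iM_i)\,h_i,\\
b_{ij}=\frac{jL_iM_i+1}{M_i^2},\qquad c_{ij}=\frac{jL_iM_i-1}{M_i^2}.
\end{gather*}
Here $x_i-x_{i+1}=\delta$, $y_i-y_{i+1}=\log(5L/4)$ and
$\eta_i=L_i/M_i$. So conditions (i)--(iv) of \S3 hold if $M$ is large
enough. The matrix $\rho_0(a_j)$ preserves each $W_i$ and acts on it as
$$
U^-(c_{ij})\diag(M_i^2,M_i^{-2})U^+(b_{ij})=
\begin{pmatrix}M_i^2&jL_iM_i+1\\ jL_iM_i-1&j^2L_i^2\end{pmatrix}.
$$
If $d$ is odd, it fixes $e_{\ell+1}$. Therefore
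$\rho_0(a_j)\in\SL(d,\Z)$.

Take a small rational $r>0$. Since $E_{12}^2=0$, we have
$$
\rho_r(a_j)=\rho_0(a_j)+\Psi_j,\qquad
\Psi_j=-r\,u_j^-t_j\exp(X)u_j^+.
$$
The matrix $\Psi_j$ is rational. It maps $W_2$ into $W_1$ and vanishes
on the basis vectors outside $W_2$. Let $Q$ be a positive integer such
that $Q\Psi_1$ and $Q\Psi_2$ are integral. Conjugate $\rho_r$ by the
matrix which is multiplication by $Q$ on $W_1$ and fixes the other
basis vectors. (Up to a scalar, this matrix belongs to $G$.) The
conjugation fixes $\rho_0(a_j)$ and multiplies $\Psi_j$ by $Q$. By
Proposition \ref{main}, we obtain a free Anosov subgroup $\Gamma_1$ of
$\SL(d,\Z)$ such that $\EE(\Lambda_{\Gamma_1})$ has non-empty interior
and $O=\FF\setminus\EE(\Lambda_{\Gamma_1})$ is a non-empty open set.

It remains to make the group Zariski dense. By \cite[\S4]{Ben},
$\SL(d,\Z)$ contains a Zariski dense Schottky subgroup $\Gamma_2$.
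Taking high powers of the generators, we may assume that $\Gamma_2$ is
Anosov and that its limit set is so close to a finite set that
$\EE(\Lambda_{\Gamma_2})\neq\FF$. The pairs of attracting and repelling
flags of the loxodromic elements of a lattice are dense in
$\FF\times\FF$ (see \cite[\S8]{Mos} and \cite[\S3]{Ben}). So
$\SL(d,\Z)$ contains a loxodromic element with attracting flag in $O$
and repelling flag outside $\EE(\Lambda_{\Gamma_2})$. After conjugating
$\Gamma_2$ by a high power of this element, we have
$\Lambda_{\Gamma_2}\subset O$.

We now use the combination theorem of Dey, Kapovich and Leeb
\cite{DKL}: if $\Gamma_1$ and $\Gamma_2$ are residually finite Anosov
subgroups, and every point of $\Lambda_{\Gamma_1}$ is in general
position with every point of $\Lambda_{\Gamma_2}$, then there are finite
index subgroups $\Gamma_i'\subset\Gamma_i$ which generate an Anosov
subgroup isomorphic to $\Gamma_1'*\Gamma_2'$. In our case this subgroup
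$\Gamma$ is free and lies in $\SL(d,\Z)$. It is Zariski dense because
$\Gamma_2'$ is. Finally, $\Lambda_\Gamma\supset\Lambda_{\Gamma_1}$, so
$\EE(\Lambda_\Gamma)$ has non-empty interior. \qed

\section{Concluding remarks}

The groups provided by Proposition \ref{main} satisfy
$\EE(\Lambda_\Gamma)\neq\FF$, although by Corollary \ref{cor1} the
complement can have arbitrarily small measure. We do not know whether
$\EE(\Lambda_\Gamma)=\FF$ is possible for a free Anosov group. By
Theorem \ref{known}(a), such a group would have the same limit set as
every Anosov group containing it.

Theorem \ref{thm3} does not cover $\SL(3,\Z)$. For $d=3$ the root
$\alpha$ is slowed down by the factor $\exp Z$ in \S3, which prevents
the matrices $\rho_0(a_j)$ from being integral. Also, when the
multiplicities of the roots are not all equal, we have only an upper
bound for the infimum considered in Corollary \ref{cor3}, namely $m$.

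\end{document}
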